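\documentclass[12pt,letterpaper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sP}{{\sf P}}
\newcommand{\sA}{{\sf A}}
\newcommand{\lam}{\lambda}
\newcommand{\from}{\colon\thinspace}
\newcommand{\out}{\operatorname{Out}(F_n)}

\begin{document}

\title[Finiteness for small dilatation mapping tori]{A short proof of finiteness for mapping tori of small dilatation train-track maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the irreducible train-track maps whose dilatation $\lam$ and rank $n$ satisfy $\lam^n\le \sP$. Algom-Kfir and Rafi showed that their mapping tori arise by surgery on finitely many mapping tori, and that the fundamental groups can be presented with boundedly many generators and relations. We give a shorter, self-contained proof. After it is cut along its vertical edges, such a mapping torus is described by a list of words of bounded total length, and the pigeonhole principle applies. The finitely many models obtained in this way themselves come from irreducible train-track maps with $\lam^n\le\sP$.
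\end{abstract}

\maketitle

\section{Introduction}

A self-map $f$ of a graph $G$ determines a $2$--complex
\[
M_f=G\times[0,1]\big/\,(x,1)\sim(f(x),0),
\]
its mapping torus. When $f$ induces an automorphism $\phi$ of $\pi_1G=F_n$, the fundamental group of $M_f$ is the free-by-cyclic group
\[
\Gamma_\phi=\langle F_n,t\mid t^{-1}xt=\phi(x)\text{ for }x\in F_n\rangle .
\]
The number of cells in $M_f$ grows with $n$. This paper concerns a family of maps for which most of those cells are redundant.

By work of Bestvina and Handel \cite{BH}, every irreducible element of $\out$ of infinite order is represented by a train-track map that stretches all edges by one factor $\lam>1$, the dilatation. An irreducible train-track map on a graph of rank $n$ is called \emph{$\sP$--small} if $\lam^n\le\sP$. Definitions are recalled in \S\ref{Sec:Background}. For surfaces, the corresponding condition leads to a finiteness theorem of Farb, Leininger and Margalit, which Agol later proved by another method.

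\begin{theorem}[\cite{FLM,Agol}]
Fix $\sP>1$, and consider the pseudo-Anosov homeomorphisms of all surfaces $S$ whose dilatations satisfy $\lam^{|\chi(S)|}\le\sP$. After puncturing at the singularities, their mapping tori fall into finitely many homeomorphism classes.
\end{theorem}

Algom-Kfir and Rafi \cite{AKR} introduced a surgery on mapping tori of graph maps, which plays the role of drilling and Dehn filling, and used it to prove an analogue for free groups. We reprove their two theorems in the following form.

\begin{theoremA}
Given $\sP>1$, there are finitely many $\sP$--small irreducible train-track maps $f_1,\dots,f_\sA$ such that the mapping torus of any $\sP$--small irreducible train-track map, of any rank, is homeomorphic to the result of a surgery on one of $M_{f_1},\dots,M_{f_\sA}$.
\end{theoremA}

\begin{theoremB}
If $\phi\in\out$ is represented by a $\sP$--small irreducible train-track map, then $\Gamma_\phi$ can be presented with fewer than $3\sP^3$ generators and fewer than $3\sP^3$ relations.
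\end{theoremB}

The proof in \cite{AKR} builds a quotient graph of $G$ and a new map on it, the archetype of $f$. It compares the two mapping tori, produces a surgery from $M_f$ to the mapping torus of the archetype, and shows that surgery can be inverted. Theorem B is then obtained by studying the branch points and leaves of the vertical graph, in order to bound the cells of every dimension.

We need none of these steps. We attach to $f$ a finite datum, its type, which records the words read when $f$ first returns to its dynamic edges. Maps of the same type differ by a surgery, directly from the definition, and only finitely many types occur. So it suffices to choose one map of each type. Theorem B follows by counting $2$--cells alone, because the vertices and the vertical edges cancel in the Euler characteristic. Our models are chosen, whereas archetypes are given by a formula. In exchange they are $\sP$--small irreducible train-track maps, whereas an archetype may fail even to be a homotopy equivalence \cite[Remark 3.4]{AKR}.

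Dynamic edges, stacks, the floor-plan, the cut complex and surgery are all taken from \cite{AKR}. The plan of bounding the complexity of a drilled mapping torus by an inequality of Ham and Song \cite{HS} comes from \cite{FLM}, and is also followed in \cite{AKR}. We prove that inequality here by a telescoping sum; Hillen \cite{Hil} proves a related one using stacks. The only outside result needed for Theorem A is the Perron--Frobenius theorem.

\section{Background}\label{Sec:Background}

\subsection{Train-track maps and dilatation}

Let $G$ be a finite connected graph with $m\ge1$ edges. A \emph{graph map} $f\from G\to G$ sends vertices to vertices and edges to nontrivial edge paths. We write $|\gamma|$ for the number of edges in an edge path $\gamma$, counted with repetition. Paths are never tightened.

The \emph{transition matrix} of $f$ records how many times $f(e)$ crosses $e'$, in either direction, for each pair of edges $e,e'$. Its spectral radius $\lam$ is the \emph{dilatation}. We call $f$ \emph{expanding} if $\lam>1$ and, for all $e,e'$, some $f^k(e)$ with $k\ge1$ crosses $e'$. In this case the Perron--Frobenius theorem \cite[Chapter 1]{Sen} provides positive edge lengths $\ell$ such that
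\[
\ell(f(e))=\lam\,\ell(e)\qquad\text{for every edge }e.
\]

A graph map is an \emph{irreducible train-track map} if it is a homotopy equivalence, every $f^k(e)$ is immersed, and some power of its transition matrix has only positive entries. We follow the convention of \cite{AKR}, used in \S5 and \S7 there, that the graph of such a map has all valences at least $3$. Then $2\le m\le 3n-3$, where $n$ is the rank. A positive integer matrix of size $m\geq 2$ has spectral radius at least $2$, so these maps are expanding. If $f$ is also $\sP$--small, then
\begin{equation}\label{Eq:Small}
\lam^m\le\lam^{3n}\le\sP^3 .
\end{equation}

\subsection{Mapping tori}

The complex $M_f$ consists of a copy of $G$, a \emph{vertical edge} directed from $v$ to $f(v)$ for each vertex $v$, and a square for each edge $e$ of $G$. The top of this square is $e$, its bottom is $f(e)$, and its two sides are the vertical edges leaving the ends of $e$. We take all attaching maps to be linear along the top, bottom and sides. Reparametrizing them does not change $M_f$ up to homeomorphism, since a homeomorphism of the boundary of a square extends over the square.

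The vertices and vertical edges form the \emph{vertical graph} $U$. Each component of $U$ is a \emph{trap}, that is, a finite connected directed graph in which exactly one edge leaves each vertex.

\section{Surgery of mapping tori}

Let $f\from G\to G$ be expanding. We first recall the definition of surgery from \cite[\S3]{AKR}, with the verifications that it requires.

\begin{definition}
An edge $e$ is \emph{mixed} if $|f(e)|\ge2$. An edge is \emph{dynamic} if it is crossed by the image of a mixed edge, or by the images of two different edges. Let $D$ be the set of dynamic edges, numbered and oriented arbitrarily.

For $d\in D$, let $h(d)$ be the least $h\ge1$ for which $f^h(d)$ is not a single non-dynamic edge. It exists because $\ell(f^h(d))\to\infty$. The \emph{stack} of $d$ is the list of edges $d,f(d),\dots,f^{h(d)-1}(d)$, and the \emph{return word} of $d$ is $w_d=f^{h(d)}(d)$.
\end{definition}

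\begin{lemma}\label{Lem:Stacks}
Up to orientation, each edge of $G$ appears exactly once in the stacks. The return words cross only dynamic edges.
\end{lemma}

\begin{proof}
Every edge is crossed by the image of some edge. So a non-dynamic edge is the full image of a unique edge, its predecessor. Starting from any edge $e$, pass to the predecessor for as long as the current edge is non-dynamic. Each step divides the length by $\lam>1$, so after some number $j\ge 0$ of steps we stop at an edge $d\in D$. Then $e$ is $f^j(d)$ up to orientation, with $j<h(d)$. Since predecessors are unique, no other pair $(d,j)$ has this property.

The path $w_d$ is the image of the last edge in the stack of $d$. If that edge is mixed, all edges of $w_d$ are dynamic by definition. Otherwise $w_d$ is a single edge, which is dynamic by the choice of $h(d)$.
\end{proof}

Pile the squares of the stack of $d$ into one rectangle $R_d$. Its top is $d$, its bottom is $w_d$, and its sides run along directed paths of length $h(d)$ in $U$. By Lemma \ref{Lem:Stacks}, the open rectangles, the open dynamic edges and $U$ partition $M_f$. This gives a coarser cell structure on $M_f$, the \emph{floor-plan}, with $1$--skeleton $U\cup D$ and one $2$--cell for each $d\in D$.

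\begin{definition}
To form the \emph{cut complex} $Y$, take disjoint copies of the rectangles $R_d$ and glue the bottom of each to the tops, as spelled by $w_d$. The $2|D|$ sides, directed downward, are the edges of a graph $K\subset Y$.
\end{definition}

Note that $Y$ and $K$ depend only on the return words. The natural map $Y\to M_f$ takes $Y\setminus K$ bijectively onto $M_f\setminus U$, and restricts to a map $\rho\from K\to U$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism, so
\begin{equation}\label{Eq:Glue}
M_f=Y\cup_\rho U.
\end{equation}
The map $\rho$ is onto, because every vertical edge is a side of some square.

\begin{definition}\label{Def:Surgery}
Let $S$ be a disjoint union of traps. A \emph{filling} is a map $\psi\from K\to S$ such that
\begin{enumerate}
\item the two sides of each rectangle are sent linearly to directed edge paths of the same positive length, the new height of that rectangle;
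\item the components of $U$ and of $S$ can be matched bijectively, $U_j\leftrightarrow S_j$, so that $\rho^{-1}(U_j)=\psi^{-1}(S_j)$ for all $j$.
\end{enumerate}
The result of \emph{surgery} on $M_f$ along $\psi$ is $Y\cup_\psi S$, with each rectangle sliced horizontally into as many squares as its new height.
\end{definition}

We now record the part of $f$ that surgery leaves alone.

\begin{definition}
The \emph{type} of $f$ consists of its list of return words, written in the numbered alphabet $D$ and its inverses, together with the partition of the $2|D|$ sides according to the component of $U$ into which $\rho$ sends them.
\end{definition}

\begin{proposition}\label{Prop:Type}
If the expanding maps $f$ and $g$ have the same type, then $M_f$ is obtained by surgery on $M_g$.
\end{proposition}

\begin{proof}
The return words agree, so $f$ and $g$ have the same $Y$ and $K$. We claim that $\rho_f\from K\to U_f$ is a filling for $M_g$. The graph $U_f$ is a disjoint union of traps, and both sides of $R_d$ are sent to directed paths of length $h_f(d)$, which is (1). Since $\rho_f$ and $\rho_g$ are onto, the components of $U_f$ and those of $U_g$ both correspond bijectively to the blocks of the common partition. The preimage of a component is the union of the sides in its block, which gives (2). By \eqref{Eq:Glue} the result of the surgery is $Y\cup_{\rho_f}U_f=M_f$, and slicing restores the original squares.
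\end{proof}

\section{Finiteness}

Define the \emph{excess} of an expanding map $f$ by
\[
\delta=\sum_{a}\bigl(|f(a)|-1\bigr),
\]
where $a$ runs over the $m$ edges of $G$. The next inequality is that of Ham and Song \cite[Lemma 3.1]{HS}. Their proof also starts from a shortest edge, and then uses a spanning tree in the transition graph. The iterates of a shortest edge are used for a weaker estimate in \cite[\S7]{AKR}.

\begin{lemma}\label{Lem:Excess}
$\delta\le\lam^m-1$.
\end{lemma}

\begin{proof}
Let $e$ be a shortest edge. The set of edges crossed by $e,f(e),\dots,f^k(e)$ grows strictly with $k$ until it is invariant, and then it contains every edge. Hence every edge occurs in some $f^k(e)$ with $0\le k<m$. Each occurrence of an edge $a$ in $f^k(e)$ contributes $|f(a)|-1\ge0$ to $|f^{k+1}(e)|-|f^k(e)|$. Therefore
\[
1+\delta\;\le\;1+\sum_{k=0}^{m-1}\bigl(|f^{k+1}(e)|-|f^k(e)|\bigr)
\;=\;|f^m(e)|\;\le\;\frac{\ell(f^m(e))}{\ell(e)}\;=\;\lam^m. \qedhere
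\]
\end{proof}

\begin{lemma}\label{Lem:Words}
There are at most $3\delta$ dynamic edges, and $\sum_{d\in D}|w_d|\le4\delta$.
\end{lemma}

\begin{proof}
The images of the $m$ edges make $m+\delta$ crossings in all and cross every edge, so at most $\delta$ edges are crossed more than once. A mixed edge $a$ satisfies $|f(a)|\le2(|f(a)|-1)$, so the images of the mixed edges cross at most $2\delta$ edges. Thus $|D|\le3\delta$.

The stack of $d$ contributes $|w_d|-1$ to the excess, since only its last edge can be mixed. By Lemma \ref{Lem:Stacks}, $\sum_d|w_d|=|D|+\delta\le4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{Eq:Small} and Lemma \ref{Lem:Excess}, a $\sP$--small irreducible train-track map has $\delta\le\sP^3-1$. By Lemma \ref{Lem:Words}, its type consists of fewer than $3\sP^3$ words, in as many letters and of total length less than $4\sP^3$, and a partition of a set with fewer than $6\sP^3$ elements. So these maps have only finitely many types. Choose maps $f_1,\dots,f_\sA$ among them, one of each type that occurs, and apply Proposition \ref{Prop:Type}.
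\end{proof}

\begin{remark}
The argument applies to any family of expanding graph maps on which $\lam^m$ is bounded, whatever the valences, and it finds the models inside that family. The exponent in Lemma \ref{Lem:Excess} is the number of edges, although in the proof of \cite[Proposition 4.2]{AKR} the inequality is quoted with the rank as exponent. This accounts for the $\sP^3$ in our bounds.
\end{remark}

\section{Bounded presentations}

\begin{proof}[Proof of Theorem B]
Let $f\from G\to G$ be a $\sP$--small irreducible train-track map representing $\phi$, and let $V$ be the number of vertices of $G$. The floor-plan of $M_f$ has $V$ vertices, $V+|D|$ edges and $|D|$ two-cells. A maximal tree of its $1$--skeleton has $V-1$ edges. Collapsing this tree presents $\Gamma_\phi=\pi_1M_f$ with $|D|+1$ generators and $|D|$ relations. By \eqref{Eq:Small} and Lemmas \ref{Lem:Excess} and \ref{Lem:Words},
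\[
|D|+1\le3(\sP^3-1)+1<3\sP^3. \qedhere
\]
\end{proof}

\section{An example}

\begin{example}
For $n\ge2$, consider the map $g_n$ of the rose with $n$ petals from \cite[Example 6.1]{AKR},
\[
x_1\mapsto x_2\mapsto\dots\mapsto x_n\mapsto x_1x_2 .
\]
Its dilatation satisfies $\lam^n=1+\lam<3$, so it is $3$--small. The dynamic edges are $x_1$ and $x_2$. Their stacks have heights $1$ and $n-1$, and their return words are $x_2$ and $x_1x_2$. The vertical graph is a single circle. Thus all the $g_n$ have the same type, and every $M_{g_n}$ is obtained by surgery on $M_{g_2}$. The floor-plan gives
\[
\pi_1M_{g_n}=\langle x_1,x_2,t\mid t^{-1}x_1t=x_2,\ \ t^{-(n-1)}x_2\,t^{\,n-1}=x_1x_2\rangle ,
\]
in which the rank appears only through the height of one rectangle.
\end{example}

\end{document}
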